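\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}

\begin{document}

\begin{center}
{\bf \large Commutators and PI images of prime algebras\\ of polynomial growth}

\vspace{5mm}
Keywords: GK dimension, quadratic growth, commutators, PI rings, primitive rings.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a gap theorem for the growth of $A/[A,A]$, where $A$ is a finitely generated prime Goldie algebra. If $A$ has subexponential growth, then this space has positive density exactly when $A$ is PI. If the quotient ring of $A$ is not algebraic over its centre, then its growth exponent is at most ${\rm GKdim}(A)-1$. The same estimate bounds the PI images of $A$ of codimension one. For a non-PI domain of quadratic growth over an algebraically closed field, it shows that at most $4\,{\rm GC}(A)$ primes have co-GK dimension one. The bound improves to the optimal $2\,{\rm GC}(A)+1$ when one of the quotients is commutative. Finally, we show that the gap disappears without the Goldie hypothesis: for each $d\ge 4$ there is a finitely generated primitive algebra of GK dimension $d$ that has a polynomial ring in $d$ variables as a retract.
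\end{abstract}

\section{Introduction}

Let $k$ be a field and let $A$ be a finitely generated $k$-algebra. By a \emph{frame} we mean a finite dimensional generating subspace $V$ of $A$ containing $1$. We write $[A,A]$ for the linear span of the elements $xy-yx$, and put
$$f_A(n)\ =\ \dim V^n,\qquad t_A(n)\ =\ \dim\big(V^n+[A,A]\big)/[A,A].$$
Thus $t_A(n)$ counts the traces on $A$ that can be told apart in degree $n$. The GK dimension of $A$ is $\limsup \log f_A(n)/\log n$; see Krause and Lenagan \cite{KL}. When $f_A(n)$ lies between two positive multiples of $n^2$, the algebra has \emph{quadratic growth}, and its \emph{growth constant} ${\rm GC}(A)$ is the infimum over all frames of $\limsup f_A(n)/n^2$. A homomorphic image of $A$ always carries the image of the chosen frame. Goldie means left and right Goldie, and $Q(A)$ is the Goldie quotient ring.

Bell and Smoktunowicz \cite{BS} showed that a prime monomial algebra of quadratic growth has finitely many primes of co-GK dimension one, that is, primes $P$ with ${\rm GKdim}(A/P)=1$. Such quotients are PI. We ask more generally how large the PI images of a prime non-PI algebra can be. PI images supply traces, and our first result limits the number of traces.

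\begin{thm}\label{thm: gap}
Let $A$ be a finitely generated prime Goldie algebra over a field.
\begin{enumerate}
\item If $A$ has subexponential growth, then $A$ is PI if and only if
$$\liminf_{n\to\infty}\ t_A(n)/f_A(n)\ >\ 0.$$
\item If $Q(A)$ is not algebraic over its centre, then there is a constant $C$ such that
$$t_A(n)\ \le\ C f_A(4n)/n\qquad {\rm for~all~} n\ge 1.$$
In particular, $\limsup \log t_A(n)/\log n\le {\rm GKdim}(A)-1$.
\end{enumerate}
\end{thm}

The first part is an analogue for algebras of Neumann's theorem on groups with many conjugacy classes \cite{Neu}, which was extended to infinite groups in \cite{CCM, Toi}. For monomial algebras, Bell and Shallit \cite{BSh} bounded the number of traces in terms of differences of the growth function. Our proof shares with these works the idea of comparing the kernel and the cokernel of a commutator map.

The estimate behind Theorem \ref{thm: gap} also controls PI images in every dimension. The \emph{degree} of a prime PI ring is the square root of the dimension of its quotient ring over the centre.

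\begin{thm}\label{thm: div}
Let $A$ be a finitely generated prime Goldie algebra with $f_A(n)={\rm O}(n^d)$, and suppose that $Q(A)$ is not algebraic over its centre. Then there is a constant $C$ with the following property. If $P_1,\ldots,P_m$ are pairwise incomparable primes and $A/P_i$ is PI of degree $r_i$, then
$$\sum_{i=1}^m\ \frac1{r_i}\ \liminf_{n\to\infty}\frac{f_{A/P_i}(n)}{n^{d-1}}\ \le\ C.$$
\end{thm}

When $d=2$, each prime of co-GK dimension one contributes at least $1$ to this sum, so there are finitely many of them. Finiteness was obtained by Bell \cite[Theorem 2.7]{Bdich} in his work on Small's question over uncountable fields. Bell and Smoktunowicz \cite[Conjecture 1.2]{BS} conjectured that, for non-PI prime Noetherian algebras, the number of these primes is bounded by a function of ${\rm GC}(A)$. They noted that no known example exceeds $2\,{\rm GC}(A)+1$. For domains we obtain explicit bounds without a Noetherian hypothesis.

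\begin{thm}\label{thm: quad}
Let $A$ be a finitely generated non-PI domain of quadratic growth over a field $k$, and let $m$ be the number of its primes of co-GK dimension one.
\begin{enumerate}
\item If $k$ is algebraically closed, then $m\le 4\,{\rm GC}(A)$.
\item If $A/P$ is commutative for at least one of these primes, then $m\le 2\,{\rm GC}(A)+1$.
\end{enumerate}
In characteristic zero the second bound is attained for every $m\ge 2$.
\end{thm}

One might expect primeness alone to force a gap of this kind. A finitely generated prime algebra of GK dimension less than two is PI, by the theorems of Bergman and of Small and Warfield \cite{KL, SW}. Also, Bell \cite{Btr} proved Small's conjecture that a commutative subalgebra of a finitely generated non-PI Ore domain $A$ has GK dimension at most ${\rm GKdim}(A)-1$. Our last result shows that both Bell's inequality and Theorem \ref{thm: gap} fail for primitive algebras.

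\begin{thm}\label{thm: ex}
Let $k$ be a field and let $d\ge 4$. There is a finitely generated primitive non-PI $k$-algebra $A$ with $f_A(n)={\rm O}(n^d)$, together with a subalgebra $R\cong k[x_1,\ldots,x_d]$ and a homomorphism $A\to R$ that is the identity on $R$. Every proper homomorphic image of $A$ is PI.

In particular, ${\rm GKdim}(A)={\rm GKdim}(R)=d$ and $\liminf t_A(n)/f_A(n)>0$.
\end{thm}

These results fall short of a full description of the PI images in quadratic growth. We do not prove the uniform bound of Bell and Smoktunowicz for all prime Noetherian algebras, and we do not decide whether the algebras of Theorem \ref{thm: ex} exist for $d=2$ or $d=3$.

\section{Commutators in prime Goldie algebras}

We begin with a lower bound for the centre of a PI algebra. We use freely the theorems of Posner and Rowen \cite[Chapter 13]{MR}. These say that a prime PI ring becomes central simple when its nonzero central elements are inverted, and that each of its nonzero ideals contains a nonzero central element.

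\begin{lem}\label{lem: centre}
Let $B$ be a prime PI algebra of degree $r$ with frame $V$ and centre $Z(B)$. Then there is an integer $c$ such that
$$\dim\big(Z(B)\cap V^{n+c}\big)\ \ge\ f_B(n)/r^2\qquad{\rm for~all~}n.$$
\end{lem}
{\bf Proof.} Let $F$ be the field of fractions of $Z(B)$. Since $Q(B)$ is central simple over $F$, every $F$-linear endomorphism of $Q(B)$ has the form $x\mapsto\sum_j p_jxq_j$. Apply this to the $r^2$ coordinate maps $Q(B)\to F$ of a basis, and clear central denominators. We obtain $r^2$ maps $B\to Z(B)$ of this form, with $p_j,q_j\in B$, whose kernels have zero intersection. For a suitable $c$ they embed $V^n$ in $(Z(B)\cap V^{n+c})^{r^2}$. \qed

For the rest of this section $A$ is a prime Goldie algebra with frame $V$. We write $Q=Q(A)=M_s(D)$, where $D$ is a division ring with centre $Z$. Let $u$ be an element of a subfield of $Q$ containing $Z$, and put $L=Z(u)$. Write
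$$u\ =\ ab^{-1}\ =\ c^{-1}d$$
with $a,b,c,d\in A$ and $b,c$ regular. Define a linear map $\phi:A\to A$ by
\begin{equation}\label{eq: phi}
\phi(x)\ =\ axc-bxd\ =\ [u,\,bxc].
\end{equation}
Since $ca=db$, we have $\phi(x)\equiv x(ca-db)=0$ modulo $[A,A]$. Hence the non-decreasing function
$$q(n)\ =\ \dim\big(V^n+\phi(A)\big)/\phi(A)$$
satisfies $t_A(n)\le q(n)$. We bound $q(n)$ by showing that $\phi$ has a small kernel.

\begin{lem}\label{lem: ind}
Let $S$ be a composition factor of $Q$, regarded as a module over $T=L\otimes_ZQ^{\rm op}$ by left and right multiplication. Let $E={\rm End}_T(S)$ and let $0\ne w\in S$. If $m<[L:Z]$, then the chain of $E$-spaces
$$Ew\ \subseteq\ EwV\ \subseteq\ \cdots\ \subseteq\ EwV^m$$
is strictly increasing.
\end{lem}
{\bf Proof.} Otherwise the chain stabilizes, and $S'=EwA$ is finite dimensional over the division ring $E$. A regular element of $A$ acts on $S'$ injectively and $E$-linearly, hence bijectively. Thus $S'$ is a right $Q$-submodule. Since $L$ is central in $T$, it acts on $S$ by elements of $E$, and so $S'=S$.

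The ring $T$ is simple. By the density theorem, $T\cong S^{\mu}$ as a $T$-module, where $\mu=\dim_E S$. As a right $Q$-module, $T$ has length $s[L:Z]$, while $S$ has length at most $s$. Hence $[L:Z]\le\mu<\infty$.

This is a contradiction when $[L:Z]$ is infinite, and in that case the lemma is proved. When $[L:Z]$ is finite, the argument proves the lemma only in the following weaker form, which is the one we use: the chain increases strictly until it reaches $S$, and $\dim_ES\ge[L:Z]$. In either case,
\begin{equation}\label{eq: ind}
\dim_E EwV^m\ \ge\ m+1\qquad{\rm for~}m<[L:Z].
\end{equation}
Strict increase at every step will be used only when $[L:Z]=\infty$. \qed

\begin{prop}\label{prop: key}
There is an integer $e\ge1$ such that
$$q(n)\ \le\ f_A(n+2e)-f_A(n)+\frac{s^2}{m+1}\,f_A(n+m+e)$$
for all $n\ge 0$ and all integers $m$ with $0\le m<[L:Z]$.
\end{prop}
{\bf Proof.} Let $0=M_0\subset M_1\subset\cdots\subset M_\ell=Q$ be a composition series of the $T$-module $Q$, with factors $S_i$. The $M_i$ are right ideals, so $\ell\le s$. Choose $w_i\in M_i\setminus M_{i-1}$. After multiplying $w_i$ on the right by a regular element of $A$, we may assume that $cw_i\in A$. Choose $e$ so that $V^e$ contains $a,b,c,d$ and every $cw_i$.

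Put $X=\ker\phi\cap V^n$ and $Y=bXc$. Then $\dim Y=\dim X$. By (\ref{eq: phi}) the elements of $Y$ commute with $u$, so they act on $Q$ from the left as $T$-endomorphisms. For $1\le i\le\ell$ and $0\le j\le\ell$, let
$$Y_{i,j}\ =\ \{y\in Y~|~yM_{i-1}=0,\ yM_i\subseteq M_j\}.$$
We have $Y_{1,\ell}=Y$, $Y_{i,0}=Y_{i+1,\ell}$ for $i<\ell$, and $Y_{\ell,0}=0$. These spaces therefore form a chain with $\ell^2$ steps. Some factor $\overline Y=Y_{i,j}/Y_{i,j-1}$ has dimension at least $(\dim X)/s^2$, and it embeds in ${\rm Hom}_T(S_i,S_j)$.

Suppose that $X\ne0$. Then $S_i\cong S_j$, and we may regard $\overline Y$ as a $k$-subspace of $E={\rm End}_T(S_i)$. By (\ref{eq: ind}) there are $v_0,\ldots,v_m\in V^m$ such that the images of the $w_iv_h$ in $S_i$ are independent over $E$. Hence the map
$$\overline Y^{\,m+1}\to S_j,\qquad (y_0,\ldots,y_m)\mapsto\sum_h y_hw_iv_h+M_{j-1},$$
is injective. Since $Yw_iV^m\subseteq bV^{n+e+m}$, we obtain
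$$\dim X\ \le\ \frac{s^2}{m+1}\,f_A(n+m+e).$$
This inequality also holds when $X=0$.

Finally, $\phi(V^n)$ is a subspace of $V^{n+2e}$ of dimension $f_A(n)-\dim X$. Therefore
$$q(n)\ \le\ q(n+2e)\ \le\ f_A(n+2e)-f_A(n)+\dim X,$$
as required. \qed

Suppose now that $[L:Z]=\infty$. Apply the proposition at $n,n+1,\ldots,2n-1$, each time with $m=n$, and add. Since $q$ is non-decreasing,
$$nq(n)\ \le\ 2e\,f_A(2n+2e)+s^2f_A(3n+e).$$
Thus there is a constant $C$ such that
\begin{equation}\label{eq: upper}
q(n)\ \le\ Cf_A(4n)/n\qquad{\rm for~all~}n\ge1.
\end{equation}
The next lemma provides a suitable element $u$ after passing to matrices.

\begin{lem}\label{lem: u}
If $Q$ is not algebraic over $Z$, then for some $h\ge1$ the ring $M_h(Q)$ contains a field $Z(u)$ with $u$ transcendental over $Z$.
\end{lem}
{\bf Proof.} Regard $Q$ as ${\rm End}_D(D^s)$, and let $w\in Q$ be transcendental over $Z$. The vectors killed by some nonzero polynomial in $w$ over $Z$ form a $w$-stable $D$-subspace. It is finite dimensional, so a single polynomial kills it, and hence it is proper. Let $h$ be its codimension.

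On the quotient space every nonzero polynomial in $w$ is injective, and therefore invertible. This gives a field $Z(u)$ in $M_h(D)\subseteq M_h(Q)$. \qed

\noindent{\bf Proof of Theorem \ref{thm: gap}.} We first prove (2). Take $h$ as in Lemma \ref{lem: u}, and give $M_h(A)$ the frame $M_h(V)$. Its growth function is $h^2f_A(n)$ for $n\ge1$. The trace $M_h(A)\to A/[A,A]$ kills commutators, so $t_A(n)\le t_{M_h(A)}(n)$. Now apply (\ref{eq: upper}) to $M_h(A)$.

For (1), suppose that $A$ is not PI. Then $D$ is not PI, so it is not algebraic of bounded degree over $Z$. Given $m$, choose $u\in D$ with $[Z(u):Z]>m$, and let $e$ be as in Proposition \ref{prop: key}. Since the growth is subexponential, $f_A(n+m+2e)/f_A(n)$ tends to $1$ along some sequence of values of $n$. The proposition gives
$$\liminf_{n\to\infty}\ t_A(n)/f_A(n)\ \le\ s^2/(m+1).$$
As $m$ is arbitrary, this limit inferior is zero.

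Conversely, let $A$ be PI of degree $r$. Then $[Q,Q]$ is a proper $Z$-subspace of $Q$, and $A$ spans $Q$ over $Z$. Choose $w\in A\setminus[Q,Q]$. The map $z\mapsto zw$ embeds $Z(A)$ in $A/[A,A]$. By Lemma \ref{lem: centre} there is an integer $c$ such that
$$t_A(n+c)\ \ge\ \frac{f_A(n)}{r^2}\ \ge\ \frac{f_A(n+c)}{r^2f_A(c)}$$
for all $n$. This completes the proof. \qed

\section{Prime ideals with PI quotient}

The commutators in $M_r(K)$ have codimension one. The image of the single map $\phi$ has codimension at least $r$, and this extra factor is what lets us count primes of large degree.

\begin{lem}\label{lem: corank}
Let $K$ be a field, and let $a,b,c,d\in M_r(K)$ satisfy $ca=db$. Then the map $\phi(x)=axc-bxd$ on $M_r(K)$ has corank at least $r$.
\end{lem}
{\bf Proof.} We may assume that $K$ is algebraically closed. Replacing $(b,c)$ by $(b+\lambda a,\,c+\lambda d)$ changes neither $\phi$ nor the relation $ca=db$. If $\det(b+\lambda a)$ and $\det(c+\lambda d)$ are both nonzero polynomials in $\lambda$, we may therefore assume that $b$ and $c$ are invertible. Then $\phi(x)=[ab^{-1},bxc]$, and the centralizer of a matrix has dimension at least $r$.

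Suppose that $\det(b+\lambda a)$ vanishes identically. Then every linear combination of $a$ and $b$ is singular. We show that $\phi$ has corank at least $r$ for all $c$ and $d$, whether or not $ca=db$. This is a closed condition, so we may assume that $c$ is invertible and that $dc^{-1}$ is diagonalizable, with eigenvalues $\delta_1,\ldots,\delta_r$. The map $x\mapsto\phi(x)c^{-1}$ is then equivalent to the direct sum of the $r$ singular maps $a-\delta_jb$.

The case in which $\det(c+\lambda d)$ vanishes identically is symmetric. \qed

\begin{prop}\label{prop: lower}
Let $A$, $\phi$ and $q$ be as in Section 2. Let $P_1,\ldots,P_m$ be pairwise incomparable primes such that $B_i=A/P_i$ is PI of degree $r_i$. Then there is an integer $c_0$ such that
$$q(n+c_0)\ \ge\ \sum_{i=1}^m f_{B_i}(n)/r_i\qquad{\rm for~all~}n.$$
More precisely, for each $i$ the space $V^{n+c_0}\cap\bigcap_{j\ne i}P_j$ contains at least $f_{B_i}(n)/r_i$ elements that are independent modulo $\phi(A)+P_i$.
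\end{prop}
{\bf Proof.} Fix $i$, and let $F$ be the centre of $Q(B_i)$. The formula $x\mapsto axc-bxd$ defines an $F$-linear map on $Q(B_i)$. Applying Lemma \ref{lem: corank} over a splitting field, we see that its cokernel has dimension at least $r_i$. Choose $x_1,\ldots,x_{r_i}\in A$ whose images in this cokernel are independent over $F$.

The ideal $\bigcap_{j\ne i}P_j$ has nonzero image in $B_i$. It therefore contains an element $y$ whose image is nonzero and central. By Lemma \ref{lem: centre}, there are at least $f_{B_i}(n)/r_i^2$ elements $z\in V^{n+c}$ whose images in $B_i$ are central and independent over $k$. The products $yzx_h$ are then independent over $k$ in the cokernel, which proves the second statement.

Given a relation modulo $\phi(A)$ among the elements obtained for all $i$, reduce it modulo each $P_i$ in turn. This proves the first statement. \qed

\noindent{\bf Proof of Theorem \ref{thm: div}.} Replacing $A$ by $M_h(A)$ and $P_i$ by $M_h(P_i)$ multiplies each term of the sum by $h$. By Lemma \ref{lem: u} we may therefore assume that (\ref{eq: upper}) holds. Then $q(n)\le Cn^{d-1}$, where $C$ does not depend on the primes. Divide the inequality of Proposition \ref{prop: lower} by $n^{d-1}$ and let $n\to\infty$. \qed

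We now specialize to quadratic growth.

\begin{lem}\label{lem: tsen}
Let $B$ be a finitely generated prime algebra of GK dimension one, and let $r$ be its degree. Then $f_B(n)\ge rn-{\rm O}(1)$.
\end{lem}
{\bf Proof.} By the Small--Warfield theorem \cite{SW}, $B$ is a finite module over its centre, whose field of fractions $F$ has transcendence degree one. Embed $B$ in $Q(B)\otimes_F\overline F=M_r(\overline F)$, and let $B'$ be its span over the algebraic closure $\overline k\subseteq\overline F$ of $k$.

The $\overline k$-algebra $B'$ spans $M_r(\overline F)$, so it is prime of degree $r$. Its centre has transcendence degree one over $\overline k$. By Tsen's theorem, $Q(B')$ is a ring of $r\times r$ matrices over a field. Hence $B'$ contains a direct sum $x_1B'\oplus\cdots\oplus x_rB'$ of nonzero right ideals.

Each $x_iB'$ is infinite dimensional, being torsion-free over the centre. Thus the $\overline k$-span of $x_iV^n$ has dimension at least $n+1$, and the result follows. \qed

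\noindent{\bf Proof of Theorem \ref{thm: quad}.} The domain $A$ has polynomial growth, so it is Ore. The centre $Z$ of its quotient division ring $Q$ is algebraic over $k$, because the extended centre of a finitely generated prime non-PI algebra of quadratic growth is algebraic \cite[Theorem 1.3]{BSext}. Let $P_1,\ldots,P_m$ be distinct primes of co-GK dimension one. They are incomparable, since proper quotients of $A/P_i$ are finite dimensional.

Fix a frame $V$, and suppose that it contains an element $g$ that is transcendental over $k$, and hence over $Z$. In Section 2 take $u=a=d=g$ and $b=c=1$, so that $\phi(x)=[g,x]$. Let $E$ be the centralizer of $g$ in $Q$, and put $\kappa(n)=\dim(E\cap V^n)$.

Here $Q$ is a simple $T$-module with endomorphism ring $E$, and $[L:Z]=\infty$. Lemma \ref{lem: ind} gives elements $v_j\in V^j$, for $j\ge0$, that are left independent over $E$. The sum of the subspaces $(E\cap V^{N-j})v_j$ of $V^N$ is direct, and so
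\begin{equation}\label{eq: cent}
\sum_{n=0}^N\kappa(n)\ \le\ f_A(N).
\end{equation}
As $\kappa$ is non-decreasing, this shows that $\kappa(n)={\rm O}(n)$. Moreover $\phi(V^{n-1})\subseteq V^n$, so $q(n)\le f_A(n)-f_A(n-1)+\kappa(n-1)$. Summing, we get
\begin{equation}\label{eq: sum}
\sum_{n=1}^Nq(n)\ \le\ f_A(N)+\sum_{n=0}^{N-1}\kappa(n).
\end{equation}

Suppose that $k$ is algebraically closed. Then any $g\in V\setminus k$ is transcendental. By Proposition \ref{prop: lower} and Lemma \ref{lem: tsen}, we have $q(n)\ge mn-{\rm O}(1)$. Hence (\ref{eq: cent}) and (\ref{eq: sum}) give
$$mN^2/2\ \le\ 2f_A(N)+{\rm O}(N).$$
This holds for every frame, so $m\le4\,{\rm GC}(A)$.

Now let $k$ be arbitrary, and suppose that $A/P_1$ is commutative. Then $V$ contains an element $g$ that is transcendental modulo $P_1$. We claim that $E\cap P_1=(0)$. Let $x$ be a nonzero element of $E\cap A$. Since $\kappa(n)={\rm O}(n)$, the elements $g$ and $x$ are algebraically dependent. As $k[g,x]$ is a commutative domain, some multiple of $x$ is a nonzero polynomial in $g$. Hence $x\notin P_1$, as claimed.

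Choose $w\in\bigcap_{j>1}P_j$ outside $P_1$. Then $(E\cap V^n)w$ lies in $\bigcap_{j>1}P_j$ and embeds in $A/P_1=A/(P_1+\phi(A))$. Using this space for $P_1$, and the elements of Proposition \ref{prop: lower} for the other primes, we find an integer $c_1\ge1$ such that
$$q(n)\ \ge\ \kappa(n-c_1)+(m-1)n-{\rm O}(1)\qquad{\rm for~}n\ge c_1.$$
When this is inserted in (\ref{eq: sum}), all but a bounded number of the terms $\kappa(n)$ cancel. Therefore
$$(m-1)N^2/2\ \le\ f_A(N)+{\rm O}(N).$$
This again holds for every frame, so $m\le2\,{\rm GC}(A)+1$.

For sharpness, let $k$ have characteristic zero, and let $p\in k[x]$ have degree $m\ge2$ and $m$ distinct roots in $k$. Let $A$ be the Ore extension of $k[x]$ defined by $yx-xy=p(x)$. It is a non-PI Noetherian domain. Each root $\alpha$ gives a prime $(x-\alpha)A$ with quotient $k[y]$.

Take $V$ to be the span of $1,x,\ldots,x^{m-1},y$. Then $V^n$ has as a basis the monomials $x^iy^j$ with $i+(m-1)j\le(m-1)n$. Thus ${\rm GC}(A)\le(m-1)/2$, and equality holds in (2). \qed

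\section{Construction}

We now prove Theorem \ref{thm: ex}. The polynomial ring will act through power series on a direct sum of Jordan blocks. This action is faithful, but the blocks of size at most $n$ have total dimension only ${\rm O}(n^2)$. We then connect the blocks to one another without increasing the growth beyond $n^d$.

Choose $\varphi_1,\ldots,\varphi_{d-2}\in k[[u]]$ that are algebraically independent over $k(u)$. Such series exist over the prime field $k_0$, because $k_0[[u]]$ is uncountable. They remain independent over $k$, because $k$ and $k_0((u))$ are linearly disjoint over $k_0$ in $k((u))$.

For $j\ge0$ let $E_j=k[u]/(u^j)$, so that $E_0=0$. Put
$$F=\bigoplus_{j\ge1}k\xi_j,\qquad E=\bigoplus_{j\ge1}E_j,\qquad G=\bigoplus_{j\ge1}k\eta_j,\qquad M=F\oplus E\oplus G.$$
We say that $\xi_j$, $\eta_j$ and the elements of $E_j$ have \emph{level} $j$. Define the following operators on $M$, each of which is zero on the summands not mentioned.
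\begin{itemize}
\item On $E$, let $s:E_j\to E_{j-1}$ be reduction, let $t:E_j\to E_{j+1}$ be multiplication by $u$, and let $w_i:E_j\to E_j$ be multiplication by $\varphi_i(u)$.
\item On $F$, let $y(\xi_j)=\xi_{j+1}$ and let $b(\xi_j)=1\in E_j$.
\item For $h\in E_j$, let $c(h)=h_{j-1}\eta_j$, where $h_{j-1}$ is the coefficient of $u^{j-1}$ in $h$.
\item On $G$, let $z(\eta_1)=0$ and $e(\eta_1)=\xi_1$. For $j>1$, let $z(\eta_j)=\eta_{j-1}$ and $e(\eta_j)=0$.
\end{itemize}
Let $V$ be the span of these operators and of the three projections onto $F$, $E$ and $G$. Let $A$ be the algebra generated by $V$.

The operators $s,t,w_1,\ldots,w_{d-2}$ commute, and $st$ acts on each $E_j$ as multiplication by $u$. Let $R$ be the subalgebra of $A$ that they generate. The definitions also give the two relations that control the growth:
\begin{equation}\label{eq: rel}
sby\ =\ b,\qquad zct\ =\ c.
\end{equation}

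\begin{lem}\label{lem: retract}
The algebra $R$ is a polynomial ring in $d$ variables, and there is a homomorphism $A\to R$ that is the identity on $R$.
\end{lem}
{\bf Proof.} We show that a nonzero polynomial $p$ in $s,t,w_1,\ldots,w_{d-2}$ has infinite rank on $E$. Give $t$ weight $1$, give $s$ weight $-1$, and give the $w_i$ weight $0$. Let $m$ be the highest weight that occurs in $p$. The component of that weight is $t^mp_0(st,w)$ if $m\ge0$ and $s^{-m}p_0(st,w)$ if $m<0$, where $p_0$ is a nonzero polynomial.

For large $j$, the image under $p$ of $1\in E_j$ has no component of level above $j+m$. Its component in $E_{j+m}$ is the class of
$$u^{\max(m,0)}\,p_0(u,\varphi_1,\ldots,\varphi_{d-2}).$$
This series is nonzero and does not depend on $j$, so its class is nonzero for all large $j$. The images are therefore independent, and $p$ has infinite rank. In particular $R$ is a polynomial ring, and it embeds in ${\rm End}_k(E)/\mathcal F$, where $\mathcal F$ is the ideal of operators of finite rank.

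Every generator other than $e$ preserves the flag $G\subset E\oplus G\subset M$, and $e$ has rank one. Let $\pi$ be the projection onto $E$. It follows that $a\mapsto\pi a\pi+\mathcal F$ is a homomorphism from $A$ to ${\rm End}_k(E)/\mathcal F$. Its image is the copy of $R$ just described, and this gives the required map. \qed

\begin{lem}\label{lem: prim}
The algebra $A$ is primitive and not PI, and each of its proper homomorphic images is PI.
\end{lem}
{\bf Proof.} The vector $\xi_1$ generates $M$. Indeed, powers of $y$ give $F$; the operator $b$ and powers of $st$ then give $E$; and $c$ gives $G$.

Let $N$ be a nonzero submodule. Using the projections, we see that $N$ meets one of $F$, $E$ and $G$ nontrivially. If it meets $F$, then it meets $E$, because $b$ is injective on $F$. If $0\ne h\in N\cap E$, then $c(st)^ih\ne0$ for some $i$, so $N$ meets $G$. Finally, if $0\ne v\in N\cap G$ has highest level $j$, then $ez^{j-1}v$ is a nonzero multiple of $\xi_1$. Thus $N=M$, and $M$ is a faithful simple module.

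Since $A$ contains an operator of rank one, ${\rm End}_A(M)=k$. As $M$ is infinite dimensional, Kaplansky's theorem shows that $A$ is not PI.

Let $0\ne a\in A$. By simplicity there are $a',a''\in A$ with $a'aa''\xi_1=\xi_1$. Then $a'aa''e=e$, so every nonzero ideal contains $e$. The remaining generators preserve the flag $G\subset E\oplus G\subset M$ and commute on each of its three factors. Hence every proper image of $A$ satisfies the identity $[x_1,x_2][x_3,x_4][x_5,x_6]=0$. \qed

\begin{lem}\label{lem: growth}
We have $\dim V^n={\rm O}(n^d+n^4)$.
\end{lem}
{\bf Proof.} Consider first the words of length at most $n$ that do not involve $e$. Apart from $1$ and the projections, each such word is either zero or equal to one of
$$y^l,\quad z^i,\quad p,\quad pby^l,\quad z^icp,\quad z^icpby^l,$$
where $i,l\le n$ and $p$ is a monomial of degree at most $n$ in the generators of $R$. By (\ref{eq: rel}),
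$$by^l\ =\ s^{n-l}by^n,\qquad z^ic\ =\ z^nct^{n-i}.$$
Let $R_{3n}$ be the space of polynomials of degree at most $3n$ in $R$. The words of the last four types lie in
$$R_{3n}+R_{3n}by^n+z^ncR_{3n}+z^ncR_{3n}by^n.$$
This space has dimension ${\rm O}(n^d)$, and the first two types contribute ${\rm O}(n)$.

Now consider a word of length at most $n$ that involves $e$. Each generator changes levels by at most one. The operator $e$ kills every level above $1$ and has its image in level $1$. So the word kills every level above $n+1$, and its image lies in the sum of the first $n+1$ levels. This sum has dimension ${\rm O}(n^2)$. All such words therefore lie in a space of dimension ${\rm O}(n^4)$. \qed

\noindent{\bf Proof of Theorem \ref{thm: ex}.} Since $d\ge4$, the first assertions follow from Lemmas \ref{lem: retract}, \ref{lem: prim} and \ref{lem: growth}. The homomorphism $A\to R$ kills $[A,A]$, so
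$$\binom{n+d}{d}\ \le\ t_A(n)\ \le\ f_A(n)\ =\ {\rm O}(n^d).$$
The remaining assertions follow. \qed

We conclude with the case that this construction leaves open.

\begin{quest}
Can a finitely generated prime non-PI algebra of quadratic growth have a PI homomorphic image of GK dimension two?
\end{quest}

\end{document}
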